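\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{A SHORT PROOF OF CONVERGENCE IN RELATIVE ENTROPY FOR THE
GENERALIZED LANGEVIN EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ottobre and Pavliotis used hypocoercivity to show that the quasi-Markovian
generalized Langevin equation, in a periodic or a confining potential, converges
to equilibrium exponentially fast in relative entropy. We give a short proof of
this theorem. Multiplying the linearized flow by a cutoff in time produces a
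derivative formula with a Gaussian tail. Jensen's inequality and the logarithmic
Sobolev inequality then show that the entropy contracts in one unit of time. No
modified entropy and no separate regularization estimate are needed. The same
formula gives decay in $H^1$, short time bounds on the derivatives of the
semigroup, and geometric ergodicity.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the long time behaviour of the generalized Langevin equation
(GLE)
\begin{equation}\label{e:gle}
\ddot q=-\nabla V(q)-\int_0^t\gamma(t-s)\dot q(s)\,ds+F(t),
\end{equation}
a model for a particle in contact with a heat bath at inverse temperature $\beta$.
The force $F$ is a centred stationary Gaussian process with covariance
$\beta^{-1}\gamma(t-s)I$. Suppose that
$\gamma(t)=\sum_{j=1}^m\lambda_j^2e^{-\alpha_j|t|}$, with $\alpha_j>0$ and
$\lambda=(\lambda_1,\dots,\lambda_m)\neq0$. The memory can then be stored in an
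auxiliary variable $z=(z_1,\dots,z_m)\in\R^{dm}$, and \eqref{e:gle} becomes
\begin{subequations}\label{e:sde}
\begin{align}
dq&=p\,dt,\\
dp&=(-\nabla V(q)+\Lambda z)\,dt,\\
dz&=(-\Lambda^Tp-Az)\,dt+\sigma\,dW.
\end{align}
\end{subequations}
Here $\Lambda z=\sum_j\lambda_jz_j$, $A=\mathrm{diag}(\alpha_1I_d,\dots,\alpha_mI_d)$,
$\sigma=(2A/\beta)^{1/2}$, and $W$ is a standard Brownian motion in $\R^{dm}$. The
noise reaches $q$ only after passing through $z$ and $p$.

The ergodic theory of such systems goes back to \cite{EPR,RT}. Ottobre and
Pavliotis \cite[Thm.~2.3]{OP} obtained exponential decay of the relative entropy
for \eqref{e:sde} from the general theorems of Villani \cite{Vil}. In that approach
one adds a distorted Fisher information to the entropy, differentiates the sum
along the flow, and tunes a hierarchy of constants so as to absorb the commutator
terms. Time dependent weights, as in H\'erau \cite{Her}, are needed to reach data
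which have only finite entropy. Monmarch\'e's $\Gamma$ calculus \cite{Mon}
streamlines these computations, within a class of smooth test functions, and keeps
the same structure. See \cite{CKP,PSV} for later work on the GLE. For the
underdamped Langevin equation in a convex potential, sharp entropic rates were
recently found by Lu \cite{Lu1}, with a corrector built from optimal transport;
see also \cite{LiLu}. We do not aim at sharp rates.

We prove instead, directly, that the semigroup $P_t$ of \eqref{e:sde} satisfies
\begin{equation}\label{e:key}
\frac{|\nabla P_1h|^2}{P_1h}\le2\kappa\,\big[P_1(h\log h)-P_1h\log P_1h\big].
\end{equation}
Integrate against the invariant measure. The right side becomes a multiple of the
entropy lost by time one. The left side becomes the full Fisher information at time
one, which controls the entropy that is left. Hence a fixed fraction of the entropy
has been lost, and the theorem follows.

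The closest earlier work is that of Guillin and Wang \cite{GW}. They derived
\eqref{e:key} for second order equations from a derivative formula of Bismut type
\cite{Bis,EL}; see also \cite{WZ}. Our use of Girsanov's theorem and of Jensen's
inequality follows theirs. Inequalities of this kind have been used to obtain
entropy decay by way of Harnack inequalities and hypercontractivity
\cite{Wang,BBC}, a detour which is unnecessary here. The construction in \cite{GW}
prescribes a deterministic displacement $a(s)$ of the position. For \eqref{e:sde}
this would force a displacement $a''+\nabla^2V(q)a$ of $\Lambda z$, and the control
would contain the time derivative of $\nabla^2V(q)$. That derivative need not
exist, and for smooth $V$ it involves the unbounded variable $p$. A bound on third
derivatives also enters Lu's control approach to entropy decay in weakly anharmonic
chains \cite{Lu2}.

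We avoid this by taking a true solution of the linearized equation and multiplying
its position component by a cutoff $\varphi$. The resulting error is given by
\[
\Big[\frac{d^2}{ds^2}+\nabla^2V(q_s),\ \varphi\Big]=2\varphi'\frac{d}{ds}+\varphi'',
\]
which does not contain $V$ and can be differentiated once more. Time cutoffs of the
linearized flow are classical for elliptic diffusions \cite{Tha}, and moving the
error into the controlled component is the idea of the fictitious control method
\cite{CL,DL}. Our contribution is to observe that for the GLE these devices give a
bounded adapted control in closed form, and that this is all the theorem requires.

Section~\ref{sec:results} contains the statements and the notation. The whole proof
of the main theorem is in Section~\ref{sec:equilibrium}. The derivative bounds and
the decay in $H^1$ are deduced in Section~\ref{sec:derivatives}.
Appendix~\ref{app:lsi} shows that the hypothesis of confinement cannot be weakened,
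and Appendix~\ref{app:erg} treats geometric ergodicity. The homogenization and white
noise limits of \cite{OP} are not considered.

\section{Statement of Main Results}\label{sec:results}

The process $x_t=(q_t,p_t,z_t)$ lives in $X=\T^d\times\R^d\times\R^{dm}$ or in
$Y=\R^d\times\R^d\times\R^{dm}$. Its equilibrium is the Gibbs measure
\[
\mu(dx)=\rho(x)\,dx,\qquad
\rho=Z^{-1}e^{-\beta(V(q)+|p|^2/2+|z|^2/2)},
\]
whose $q$-marginal we call $\nu$. The relative entropy of a probability density $f$
is $H_\rho(f)=\int f\log(f/\rho)\,dx$. For $h\ge0$ we write
$\Ent_\mu(h)=\mu(h\log h)-\mu(h)\log\mu(h)$. We denote by $\cC$ the bounded $C^1$
functions with bounded gradient, and by $\cC_+$ those with positive infimum.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[(i)] $V$ is $C^2$, $e^{-\beta V}$ is integrable, and
$M:=\sup\|\nabla^2V\|<\infty$.
\item[(ii)] $V$ is confining, in the sense that $\nu$ satisfies a logarithmic
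Sobolev inequality (LSI):
$\Ent_\nu(h)\le K_V\int|\nabla h|^2/h\,d\nu$ for all $h\in\cC_+$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Convergence to Equilibrium]\label{thm:main}
Let $x_t\in X$ with $V\in C^2(\T^d)$, or let $x_t\in Y$ with $V$ satisfying
Assumption~\ref{ass}. There are $C,\alpha>0$ such that, whenever
$H_\rho(f_0)<\infty$, the law $f_t$ of $x_t$ satisfies
\begin{equation}\label{e:main}
H_\rho(f_t)\le Ce^{-\alpha t}H_\rho(f_0),\qquad t\ge0.
\end{equation}
The constants depend only on $\lambda$, the $\alpha_j$, $\beta$, $M$ and $K_V$.
\end{theorem}

\begin{remark}\label{rem:conf}
This is \cite[Thm.~2.3]{OP}. On the torus Assumption~\ref{ass} holds for every $C^2$
potential, by the Holley--Stroock lemma. On $\R^d$ the hypothesis in \cite{OP} is
that $V$ is confining with bounded Hessian. The word ``confining'' is not defined
there, and the proof uses it to assert the LSI for $\nu$, so we have taken the LSI
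as its meaning. Nothing is lost in this way. We show in Appendix~\ref{app:lsi} that,
under (i), the estimate \eqref{e:main} implies (ii), and that growth of $V$ at
infinity alone is not sufficient.
\end{remark}

The method also yields the two results below, which correspond to Theorems 2.2 and
2.4 and to Theorem 2.1 of \cite{OP}. They are not used in the proof of
Theorem~\ref{thm:main}. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $H^1$ for
the Sobolev space with weight $\rho$.

\begin{theorem}[Derivative Bounds and Decay in $H^1$]\label{thm:deriv}
Under Assumption~\ref{ass}(i), for $t\in(0,1]$ and $h\in L^2(\mu)$,
\begin{equation}\label{e:short}
t^{1/2}\|\nabla_zP_th\|+t^{3/2}\|\nabla_pP_th\|+t^{5/2}\|\nabla_qP_th\|\le C\|h\|.
\end{equation}
If $\nu$ also satisfies a Poincar\'e inequality, in particular if (ii) holds, there
are $C,\alpha>0$ such that $\|P_th\|_{H^1}\le Ce^{-\alpha t}\|h\|_{H^1}$ for all $t\ge0$
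and all $h\in H^1$ with $\mu(h)=0$.
\end{theorem}

\begin{theorem}[Ergodicity]\label{thm:erg}
Under Assumption~\ref{ass} there are $C,\alpha>0$ such that
$\|P_t(x,\cdot)-\mu\|_{TV}\le C(1+|x|)e^{-\alpha t}$ for every $x$ and every $t\ge0$.
\end{theorem}

\subsection{Notation}\label{sec:notation}

Functions on $X$ are regarded as periodic functions on $Y$, so that the two cases are
treated together. The letter $C$ denotes a constant which may change from line to
line. The drift in \eqref{e:sde} is $C^1$ with bounded derivative, and the noise is
additive. Hence solutions are global and are $C^1$ in the initial point, with a
derivative which is bounded deterministically on bounded time intervals. In
particular $P_th(x)=\E_xh(x_t)$ preserves $\cC$ and $\cC_+$.

Let $Sh(q,p,z)=h(q,-p,z)$. We use the standard fact that $\mu$ is invariant and that
the adjoint of $P_t$ with respect to $\mu$ is
\begin{equation}\label{e:adjoint}
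P_t^*=SP_tS.
\end{equation}
To check it, split \eqref{e:sde} into the flow of the field
$(p,-\nabla V+\Lambda z,-\Lambda^Tp)$ and an Ornstein--Uhlenbeck process in $z$. The
first preserves $\mu$ and is reversed by $S$. The second is symmetric in $L^2(\mu)$
and commutes with $S$. So \eqref{e:adjoint} holds for the symmetric splitting scheme,
which converges to $P_t$ because the drift is Lipschitz.

Finally, the Gaussian LSI and tensorization \cite[Ch.~5]{BGL} turn
Assumption~\ref{ass}(ii) into
\begin{equation}\label{e:lsi}
\Ent_\mu(h)\le K\int\frac{|\nabla h|^2}{h}\,d\mu,\qquad h\in\cC_+,\qquad
K=\max\Big(K_V,\frac1{2\beta}\Big).
\end{equation}

\section{Convergence to Equilibrium}\label{sec:equilibrium}

\subsection{A derivative formula}

\begin{prop}\label{prop:bismut}
Let Assumption~\ref{ass}(i) hold. There is a constant $\kappa>0$, depending only on
$\lambda$, the $\alpha_j$, $\beta$ and $M$, with the following property. For every
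initial point $x$ and every vector $v$ there is a continuous adapted process $u$ with
$\int_0^1|u_s|^2ds\le\kappa|v|^2$ almost surely, such that
\begin{equation}\label{e:bismut}
v\cdot\nabla P_1h(x)=-\E\,[h(x_1)N],\qquad N=\int_0^1u_s\cdot dW_s,\qquad h\in\cC.
\end{equation}
\end{prop}

\begin{proof}
Let $(a,b,c)$ solve the linearization of \eqref{e:sde} along $x_s$,
\begin{equation}\label{e:lin}
a'=b,\qquad b'=-\nabla^2V(q_s)a+\Lambda c,\qquad c'=-\Lambda^Tb-Ac,
\end{equation}
with initial value $v$. It is adapted and $C^1$ in $s$. By Gronwall's lemma, it and
its derivative are bounded by $C|v|$ on $[0,1]$. Fix a smooth function $\varphi$ equal
to $1$ near $s=0$ and to $0$ near $s=1$. Put $w=2\varphi'b+\varphi''a$ and
\begin{equation}\label{e:cut}
\tilde a=\varphi a,\qquad \tilde b=\varphi b+\varphi'a,\qquad
\tilde c=\varphi c+|\lambda|^{-2}\Lambda^Tw .
\end{equation}
This triple equals $v$ at $s=0$ and vanishes at $s=1$. Since
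$\Lambda\Lambda^T=|\lambda|^2I$, differentiation gives
\begin{equation}\label{e:ctrl}
\tilde a'=\tilde b,\qquad
\tilde b'=\varphi b'+w=-\nabla^2V(q_s)\tilde a+\Lambda\tilde c,\qquad
\tilde c'=-\Lambda^T\tilde b-A\tilde c+\sigma u,
\end{equation}
where $u$ is defined by
\begin{equation}\label{e:u}
\sigma u=\varphi'(c+\Lambda^Ta)+|\lambda|^{-2}(\Lambda^Tw'+A\Lambda^Tw),\qquad
w'=2\varphi'b'+3\varphi''b+\varphi'''a .
\end{equation}
Thus $u$ is continuous and adapted, and $|u_s|\le C|v|$.

Let $x^\eps$ solve \eqref{e:sde} from $x+\eps v$, with $W_s$ replaced by
$W_s+\eps\int_0^su_r\,dr$. Girsanov's theorem gives
\[
P_1h(x+\eps v)=\E\,[R_\eps h(x_1^\eps)],\qquad
R_\eps=\exp\Big(-\eps N-\frac{\eps^2}{2}\int_0^1|u_s|^2ds\Big).
\]
For each Brownian path, $x^\eps-(0,0,\sigma W)$ solves an ordinary differential
equation which is $C^1$ in the unknown and in $\eps$. Therefore
$\partial_\eps x^\eps|_{\eps=0}$ solves \eqref{e:ctrl} with initial value $v$. It is then
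equal to $(\tilde a,\tilde b,\tilde c)$, and so it vanishes at time $1$. Now write
\[
\frac{P_1h(x+\eps v)-P_1h(x)}{\eps}
=\E\Big[R_\eps\frac{h(x^\eps_1)-h(x_1)}{\eps}\Big]
+\E\Big[h(x_1)\frac{R_\eps-1}{\eps}\Big].
\]
The first quotient on the right tends to $0$ almost surely, and it is bounded because
$|x_1^\eps-x_1|\le C|\eps||v|$ by Gronwall's lemma. Since $u$ is bounded,
$(R_\eps-1)/\eps\to-N$ in $L^1$. Letting $\eps\to0$ proves \eqref{e:bismut}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take $h\in\cC_+$ and a unit vector $v$, and let $g=h(x_1)/P_1h(x)$, so that $\E g=1$. The
quadratic variation of the stochastic integral $N$ is at most $\kappa$, hence
$\E e^{rN}\le e^{\kappa r^2/2}$ for all $r\in\R$. By Jensen's inequality,
\[
r\,\E[gN]-\E[g\log g]=\E\Big[g\log\frac{e^{rN}}{g}\Big]\le\log\E e^{rN}
\le\frac{\kappa r^2}{2}.
\]
The choice $r=\E[gN]/\kappa$ gives $(\E[gN])^2\le2\kappa\,\E[g\log g]$. By
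\eqref{e:bismut}, $\E[gN]=-v\cdot\nabla P_1h(x)/P_1h(x)$. Taking the supremum over $v$
and multiplying by $P_1h(x)$, we obtain \eqref{e:key}.

Apply \eqref{e:lsi} to $P_1h$, and then use \eqref{e:key} and the invariance of $\mu$:
\[
\Ent_\mu(P_1h)\le K\int\frac{|\nabla P_1h|^2}{P_1h}\,d\mu
\le2\kappa K\big[\Ent_\mu(h)-\Ent_\mu(P_1h)\big].
\]
In other words,
\begin{equation}\label{e:contr}
\Ent_\mu(P_1h)\le e^{-\alpha}\Ent_\mu(h),\qquad
\alpha=\log\Big(1+\frac1{2\kappa K}\Big).
\end{equation}

This extends to every $h\ge0$ of finite entropy. Indeed, truncating $h$ to $[1/n,n]$ and
smoothing gives $h_n\in\cC_+$ with $h_n\to h$ in $L^1(\mu)$ and
$\Ent_\mu(h_n)\to\Ent_\mu(h)$. Then $P_1h_n\to P_1h$ in $L^1(\mu)$, and Fatou's lemma
applies to the left side of \eqref{e:contr}.

By Jensen's inequality no $P_s$ increases the entropy. Iterating \eqref{e:contr} therefore
gives $\Ent_\mu(P_th)\le e^{-\alpha\lfloor t\rfloor}\Ent_\mu(h)$. Take $h=S(f_0/\rho)$. By
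\eqref{e:adjoint} we have $f_t/\rho=SP_th$, and $S$ preserves $\Ent_\mu$. This is
\eqref{e:main}, with $C=e^\alpha$.
\end{proof}

\section{Bounds on the derivatives of the Markov semigroup}\label{sec:derivatives}

\begin{proof}[Proof of Theorem \ref{thm:deriv}]
Repeat the proof of Proposition~\ref{prop:bismut} on $[0,t]$, with the cutoff
$\varphi(s/t)$, whose $k$-th derivative is $O(t^{-k})$. By \eqref{e:lin}, the vector
$y=(t^{-2}a,t^{-1}b,c)$ satisfies $|y'|\le Ct^{-1}|y|$. Hence $|y(s)|\le C|y(0)|$ on
$[0,t]$. We also have $|b'|\le C|y|$, so \eqref{e:u} gives $|u_s|\le Ct^{-1}|y(0)|$. Thus
$v\cdot\nabla P_th(x)=-\E[h(x_t)N]$, where $\E N=0$ and
\[
\E N^2\le Ct^{-1}|y(0)|^2=C\big(t^{-5}|v_q|^2+t^{-3}|v_p|^2+t^{-1}|v_z|^2\big).
\]
Let $v$ range over each of the three blocks. The Cauchy--Schwarz inequality gives
\[
t|\nabla_zP_th|^2+t^3|\nabla_pP_th|^2+t^5|\nabla_qP_th|^2\le C\big[P_t(h^2)-(P_th)^2\big].
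\]
Integration against $\mu$ proves \eqref{e:short} for $h\in\cC$, and then for all
$h\in L^2(\mu)$ by density.

If $\nu$ satisfies a Poincar\'e inequality, so does the product measure $\mu$. For
$\mu(h)=0$, the case $t=1$ then gives
\[
\|P_1h\|^2\le C\|\nabla P_1h\|^2\le C\big(\|h\|^2-\|P_1h\|^2\big).
\]
So $P_1$ is a strict contraction on centred functions, and
$\|P_th\|\le Ce^{-\alpha t}\|h\|$. For $t\ge1$ we conclude from
$\|P_th\|_{H^1}\le C\|P_{t-1}h\|$, which follows from \eqref{e:short}. For $t\le1$ the
bound on the linearized flow gives $|\nabla P_th|\le CP_t|\nabla h|$, and hence
$\|P_th\|_{H^1}\le C\|h\|_{H^1}$.
\end{proof}

\appendix

\section{The logarithmic Sobolev inequality}\label{app:lsi}

This appendix justifies Remark~\ref{rem:conf}.

\begin{prop}
If Assumption~\ref{ass}(i) holds and \eqref{e:main} holds for all $f_0$ of finite entropy,
then Assumption~\ref{ass}(ii) holds.
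\end{prop}

\begin{proof}
By \eqref{e:main} and \eqref{e:adjoint} there is $T$ such that
$\Ent_\mu(P_Th)\le\frac12\Ent_\mu(h)$ for all $h\in\cC_+$. We use the well known transfer
of the LSI from the noise to the transition kernel (compare \cite{CHL,Lu2}). Gross's
inequality on Wiener space \cite{Gross,CHL} states that
$\Ent(G^2)\le2\,\E\|DG\|^2$ for $G\in\mathbb D^{1,2}$, where $D$ is the Malliavin derivative
and the norm is that of the Cameron--Martin space. Take $G=\sqrt h(x_T)$. The derivative
of $x_s$ in a Cameron--Martin direction $k$ solves \eqref{e:ctrl} with $u=k'$ and zero
initial value. By Gronwall's lemma, $\|DG\|\le C_T|\nabla\sqrt h|(x_T)$. Therefore
\[
P_T(h\log h)-P_Th\log P_Th\le\tfrac12C_T^2\,P_T\big(|\nabla h|^2/h\big).
\]
Integrating against $\mu$, we find
\[
\Ent_\mu(h)\le2\big[\Ent_\mu(h)-\Ent_\mu(P_Th)\big]\le C_T^2\int\frac{|\nabla h|^2}{h}\,d\mu .
\]
It remains to take $h$ depending on $q$ alone.
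\end{proof}

\begin{remark}
Growth at infinity and a bounded Hessian do not suffice, even if the constants in
\eqref{e:main} may depend on $f_0$. Let $d=1$ and $V=\sqrt{1+q^2}$. Let $q_0$ have density
proportional to $(1+|q|)^{-3}$, and let $(p_0,z_0)$ be independent of $q_0$ and at
equilibrium. Then $H_\rho(f_0)<\infty$. As $|V'|\le1$, It\^o's formula shows that
$e(t)=\E[p_t^2+|z_t|^2\mid q_0]$ satisfies $e'\le2\sqrt e+C$. Hence
$\E[|q_t-q_0|\mid q_0]\le C(1+t)^2$, and for large $t$
\[
\mathbb P(|q_t|>t^3)\ge\tfrac12\mathbb P(|q_0|>2t^3)\ge C^{-1}t^{-6},\qquad
\mu(|q|>t^3)\le Ce^{-\beta t^3}.
\]
Pinsker's inequality gives $H_\rho(f_t)\ge C^{-1}t^{-12}$ for large $t$.
\end{remark}

\begin{remark}
Given (i), condition (ii) holds if $V$ is a bounded perturbation of a uniformly convex
function, by the Bakry--\'Emery criterion and the Holley--Stroock lemma
\cite[Ch.~5]{BGL}. It also holds if $q\cdot\nabla V\ge c_1|q|^2-c_2$ with $c_1>0$, which is
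the case under the full Assumption 2.1 of \cite{OP}. Indeed, by \cite[Thm.~1.2]{CGW} the
LSI holds when $\nabla^2V$ is bounded below and some $C^2$ function $U\ge1$ satisfies
$\Delta U-\beta\nabla V\cdot\nabla U\le(c_3-c_4|q|^2)U$ with $c_4>0$. One can take
$U=e^{\delta|q|^2}$ with $0<\delta<\beta c_1/2$.
\end{remark}

\section{Ergodicity}\label{app:erg}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
We only need to show that $P_1(x,\cdot)$ has finite entropy. For this we use the usual
interpolation leading to Harnack inequalities (compare \cite[Sec.~4]{GW}). Fix $x$, $y$ and
$h\in\cC_+$. For $s\in(0,1]$ set
\[
\psi(s)=\frac1s\log P_1(h^s),\qquad
e(s)=\frac{P_1(h^s\log h^s)}{P_1(h^s)}-\log P_1(h^s),
\]
both evaluated at the point $x+s(y-x)$. By \eqref{e:key} applied to $h^s$,
\[
\psi'(s)\ge\frac{e(s)}{s^2}-\frac{|x-y|\sqrt{2\kappa e(s)}}{s}\ge-\frac\kappa2|x-y|^2 .
\]
Since $\psi(0+)=P_1(\log h)(x)$, it follows that
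$P_1(\log h)(x)\le\log P_1h(y)+\frac\kappa2|x-y|^2$. Integrate in $y$ against $\mu$, taking
representatives in a fundamental domain in the periodic case. Jensen's inequality gives
\[
P_1(\log h)(x)-\log\mu(h)\le\frac\kappa2\int|x-y|^2\mu(dy)\le C(1+|x|^2),
\]
where the second moment of $\mu$ is finite because of the LSI \cite[Ch.~5]{BGL}. By the
Donsker--Varadhan formula, the supremum of the left side over $h\in\cC_+$ is the relative
entropy of $P_1(x,\cdot)$ with respect to $\mu$. Theorem~\ref{thm:main}, started at time $1$,
and Pinsker's inequality give the result for $t\ge1$. For $t\le1$ it is trivial.
\end{proof}

\end{document}
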